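\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mout}{m_{out}}
\newcommand{\madm}{m_{_{ADM}}}
\newcommand{\mH}{m_{_H}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{The Bartnik-Bray outer mass of nearly round spheres via a closed-form extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wiygul's first-order formula for the Bartnik-Bray outer mass of data close to that of the unit sphere in Euclidean $3$-space. The lower bound is, as before, the Hawking mass. For the upper bound we write down, in one line, an extension of nonnegative scalar curvature which induces exactly the given data. Its coefficients are algebraic expressions in the data and their first derivatives, so no differential equation has to be solved. The small-sphere limits of the outer mass follow.
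\end{abstract}

\maketitle

\section{Introduction}

A quasilocal mass ought to be computable at least for weak fields, and on small spheres it ought to recover the energy density of matter. For Bartnik's mass \cite{BarNew}, which is an infimum over extensions, even this much takes work, because an upper bound requires producing a nearly optimal extension. Wiygul \cite{W1} did so for data near that of a Euclidean sphere, using the variant of the definition which incorporates Bray's outer-minimizing condition \cite{Bray} and Miao's boundary inequality \cite{MiaoVar}. The purpose of this article is to show that a sufficiently good extension is given by an elementary formula.

We keep the definitions and signs of \cite{W1}. Let $r=\abs{x}$ and $M=\{r \geq 1\} \subset \R^3$, let $\iota: S^2 \to M$ be the inclusion of the boundary, and write $\delta$ for the Euclidean metric and $\sigma=\iota^*\delta$ for the round one. The class $\PM$ consists of the complete metrics $g$ on $M$ which are $C^2$ up to the boundary, have scalar curvature $R[g] \geq 0$, and obey
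\begin{equation}
\label{decay}
  \abs{g-\delta}+r\abs{\partial g}+r^2\abs{\partial^2 g}=O(r^{-1})
\end{equation}
in Cartesian components. The ADM mass of such a metric is
\begin{equation}
\label{adm}
  \madm[g]=\frac{1}{16\pi}\lim_{r \to \infty}\int_{S^2} r^2\, V[g-\delta](\partial_r),
  \qquad \mbox{where} \quad
  V[h]:=\dv_\delta h-d\tr_\delta h.
\end{equation}
Integrals and norms on $S^2$ refer to $\sigma$ unless another measure is displayed. We denote by $\Hcal[g]$ the mean curvature of $\partial M$, signed so that $\Hcal[\delta]=-2$, and we call $\partial M$ \emph{outer-minimizing} if no closed surface in $M$ enclosing it has smaller area. For \emph{Bartnik data} $(\gamma,H)$, that is a metric and a function on $S^2$, the \emph{Bartnik-Bray outer mass} is
\begin{equation}
\label{mout}
  \mout[\gamma,H]:=\inf\left\{\madm[g] \; \middle| \;
  g \in \PM, \ \iota^*g=\gamma, \ \Hcal[g] \geq H, \ \partial M \mbox{ is outer-minimizing}\right\}.
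\end{equation}

\begin{theorem}
\label{main}
There are constants $\epsilon,C>0$ such that all Bartnik data with $\norm{\gamma-\sigma}_{C^3}+\norm{H+2}_{C^3}<\epsilon$ satisfy
\begin{equation}
\label{mainest}
  \abs{\mout[\gamma,H]-\frac{1}{16\pi}\int_{S^2}\left(6+2H-\tr_\sigma\gamma\right)}
  \leq C\norm{\gamma-\sigma}_{C^3}^2+C\norm{H+2}_{C^3}^2.
\end{equation}
\end{theorem}

This implies the main theorem of \cite{W1}, where $\gamma-\sigma$ is measured in the stronger $C^4$ norm. (The factor $1/16\pi$ is missing from the statement in the 2016 preprint of \cite{W1}, by a misprint. It is present in the proof there.) We also recover the application made in that article.

\begin{cor}
\label{small}
Let $B_\tau$ be the geodesic ball of radius $\tau$ about a point $p$ of a smooth Riemannian $3$-manifold with scalar curvature $R$, and let $\mout[B_\tau]$ be the outer mass of the data induced on $\partial B_\tau$. Then $\tau^{-3}\mout[B_\tau] \to R(p)/12$ as $\tau \to 0$. If the full curvature tensor is zero at $p$, then $\tau^{-5}\mout[B_\tau] \to \Delta R(p)/120$.
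\end{cor}

As in \cite{W1}, we trap $\mout$ between the Hawking mass and the ADM mass of one particular extension. The lower bound is the inequality of Huisken and Ilmanen \cite{HI}, used just as it is used there, and it is the only substantial result that we quote in proving Theorem \ref{main}. The work in \cite{W1} lies in the upper bound, for which a static vacuum extension is constructed by means of weighted H\"{o}lder estimates, spherical harmonics, and a contraction argument. Harvie and Wang \cite{HW} found a much shorter computation of the mass of this extension for small spheres, but they take its existence from Anderson \cite{And}. One can instead bound $\mout$ by the Brown-York mass, as pointed out for small spheres in \cite{W2}. That route passes through the solution of the Weyl problem \cite{Nir} and the global solution of the parabolic equation of Bartnik \cite{BarQS} and Shi and Tam \cite{ShiTam}. The bounds of \cite{MX} and \cite{MP} also rest on parabolic extensions, while the more explicit collars of \cite{MS} and \cite{CPCMM} start from a suitably normalized path of metrics on $S^2$ and treat constant $H$.

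Our extension is the metric \eqref{g} below. Its tangential part matches $\gamma$, and its lapse is chosen pointwise to match $H$. The linearized scalar curvature which these two choices create turns out to be $r^{-3}$ times the divergence of an explicit one-form on $S^2$, and we cancel it by putting a multiple of that very one-form into the shift. The remaining curvature is quadratic in the data and decays like $r^{-4}$. Since \eqref{mout} asks only for $R \geq 0$, we can overwhelm this remainder, instead of removing it, with a radial term whose cost in mass is also quadratic.

The general devices involved have precedents. A shift appears in Bartnik's quasi-spherical metrics \cite{BarQS}, and Czimek \cite{Cz} varies the shift to prescribe scalar curvature outside a ball, there with the help of spherical harmonics and the implicit function theorem. Mao and Tao \cite{MT} solve the linearized constraint equations explicitly by integrating along rays. Following a first-order solution by a second-order correction which makes a curvature inequality hold is familiar from \cite{BMN}, and our radial term is modelled on the charge term of the Reissner-Nordstr\"{o}m metric. We have not found the extension \eqref{g} itself in the literature. It is in general not static, so it does not replace the existence theorems of \cite{And} and \cite{W1} or yield the second-order information of \cite{W2}.

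Section \ref{ext} is self-contained and establishes the upper bound. Section \ref{proofs} completes the proofs. Appendix \ref{app} locates the lower bound in \cite{HI} and checks that it applies to metrics which are only $C^2$.

\section{The closed-form extension and its mass}
\label{ext}

We identify $M$ with $[1,\infty) \times S^2$, so that $\delta=dr^2+r^2\sigma$. In this section a prime denotes $\partial_r$, and the operators $\tr$, $\dv$, and $d$, when applied without a subscript to fields on $S^2$, are those of $(S^2,\sigma)$.

In Cartesian coordinates $R[g]=g^{ik}g^{j\ell}(g_{jk,i\ell}-g_{j\ell,ik})+Q$, where $Q$ is quadratic in $\partial g$ with coefficients polynomial in $g^{-1}$. Hence there is an absolute constant $C$ such that
\begin{equation}
\label{taylor}
  \abs{R[\delta+h]-\dv_\delta V[h]} \leq C\left(\abs{h}\abs{\partial^2h}+\abs{\partial h}^2\right)
  \quad \mbox{wherever } \abs{h} \leq \tfrac{1}{2}.
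\end{equation}
Thus the one-form $V[h]$ of \eqref{adm} governs both the mass and the linearized scalar curvature. We first express it in polar coordinates.

\begin{lemma}
\label{polar}
Let $h=a\,dr^2+r(dr \otimes \zeta+\zeta \otimes dr)+r^2k$ be of class $C^2$, where $a$, $\zeta$, and $k$ are an $r$-dependent function, one-form, and symmetric $2$-tensor on $S^2$. Then
\begin{align}
\label{Vr}
  r\,V[h](\partial_r)&=2a+\dv\zeta-(r\tr k)', \\
\label{divV}
  r^2\dv_\delta V[h]&=2(ra)'-\left(r(r\tr k)'\right)'
    +\dv\left(2r\zeta'+4\zeta+\dv k-da-d\tr k\right).
\end{align}
\end{lemma}

\begin{proof}
Take a local orthonormal frame $e_1,e_2$ on $S^2$ whose covariant derivatives vanish at a given point, and put $E_A=r^{-1}e_A$. Along the ray through that point the Euclidean connection $D$ satisfies
\[
  D_{\partial_r}\partial_r=D_{\partial_r}E_A=0, \qquad
  D_{E_A}\partial_r=r^{-1}E_A, \qquad
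  D_{E_A}E_B=-r^{-1}\delta_{AB}\,\partial_r.
\]
Since $h(\partial_r,\partial_r)=a$, $h(\partial_r,E_A)=\zeta(e_A)$, and $h(E_A,E_B)=k(e_A,e_B)$, we get $\tr_\delta h=a+\tr k$ and
\begin{align*}
  (\dv_\delta h)(\partial_r)&=a'+r^{-1}\left(\dv\zeta+2a-\tr k\right), \\
  (\dv_\delta h)(E_A)&=\left(\zeta'+r^{-1}(\dv k+3\zeta)\right)(e_A).
\end{align*}
Subtracting the differential of $\tr_\delta h$ gives \eqref{Vr}, as well as $r\,V[h](E_A)=\xi(e_A)$ with
\[
  \xi=r\zeta'+3\zeta+\dv k-da-d\tr k.
\]
Now \eqref{divV} follows from $r^2\dv_\delta V[h]=\left(r^2V[h](\partial_r)\right)'+\dv\xi$.
\end{proof}

Given Bartnik data $(\gamma,H)$ near $(\sigma,-2)$, set
\[
  \omega:=\gamma-\sigma, \qquad \kappa:=H+2, \qquad \eta:=\norm{\omega}_{C^3}+\norm{\kappa}_{C^3},
\]
and abbreviate the linear expression in \eqref{mainest} by
\[
  L:=\frac{1}{16\pi}\int_{S^2}(6+2H-\tr\gamma)=\frac{1}{16\pi}\int_{S^2}(2\kappa-\tr\omega).
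\]
Define a function and a one-form on $S^2$ by
\begin{equation}
\label{bbeta}
  b:=\left(\frac{2+\tr_\gamma\sigma}{2H}\right)^2-1,
  \qquad
  \beta:=\frac{1}{2}\left(db+d\tr\omega-\dv\omega\right),
\end{equation}
and for a constant $\lambda \geq 0$ let
\begin{equation}
\label{g}
  g:=\left(1+\frac{b}{r}+\lambda\,\frac{r-1}{r^2}\right)dr^2
    +\frac{r-1}{r}\left(dr \otimes \beta+\beta \otimes dr\right)
    +r^2\sigma+r\omega.
\end{equation}
In the rest of this section, and in the proof of Theorem \ref{main}, the constants $C$ and those implicit in $O(\cdot)$ are absolute.

\begin{prop}
\label{extprop}
There exist $\epsilon,C_0>0$ such that if $\eta<\epsilon$ and $\lambda=C_0\eta^2$, then
(i) $g \in \PM$;
(ii) $\iota^*g=\gamma$ and $\Hcal[g]=H$;
(iii) $\partial M$ is outer-minimizing in $(M,g)$; and
(iv) $\madm[g]=L+O(\eta^2)$.
\end{prop}

\begin{proof}
\textbf{(i)}
For the moment let $\lambda$ be any number in $[0,\eta]$, with $\eta$ small. The value of $b$ at a point is a smooth function of the values of $\omega$ and $\kappa$ there, and it vanishes when they do. Therefore $\norm{b}_{C^3}+\norm{\beta}_{C^2} \leq C\eta$. Each Cartesian component of $h:=g-\delta$ has the form $r^{-1}P_1(x/r)+r^{-2}P_2(x/r)$ with $\norm{P_1}_{C^2}+\norm{P_2}_{C^2} \leq C\eta$, so
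\begin{equation}
\label{hest}
  \abs{h}+r\abs{\partial h}+r^2\abs{\partial^2h} \leq C\eta\, r^{-1} \quad \mbox{on } M.
\end{equation}
In particular, for small $\epsilon$, the tensor $g$ is a complete $C^2$ metric satisfying \eqref{decay}.

In the notation of Lemma \ref{polar} we have
\begin{equation}
\label{azk}
  ra=b+\lambda(1-r^{-1}), \qquad \zeta=(r^{-1}-r^{-2})\beta, \qquad rk=\omega.
\end{equation}
Thus $(ra)'=\lambda r^{-2}$, $(r\tr k)'=0$, and $2r\zeta'+4\zeta=2r^{-1}\beta$, and \eqref{divV} becomes
\[
  r^2\dv_\delta V[h]
  =\frac{2\lambda}{r^2}+\frac{1}{r}\dv\left(2\beta+\dv\omega-db-d\tr\omega\right)
  =\frac{2\lambda}{r^2},
\]
by the definition of $\beta$. With \eqref{taylor} and \eqref{hest} this gives
\[
  R[g] \geq \left(2\lambda-C_0\eta^2\right)r^{-4}
\]
for an absolute constant $C_0>0$, independent of $\lambda \in [0,\eta]$. We now require $\epsilon \leq 1/C_0$ and take $\lambda=C_0\eta^2 \leq \eta$. Then $R[g] \geq 0$.

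\textbf{(ii)}
At $r=1$ we have $g=(1+b)\,dr^2+\gamma$, so $\iota^*g=\gamma$. The cross terms of $g$ vanish identically on $\partial M$, and hence so do their tangential derivatives. The second fundamental form of $\partial M$, signed to be positive when $g=\delta$, is therefore
\[
  \frac{1}{2\sqrt{1+b}}\left.\left(r^2\sigma+r\omega\right)'\right|_{r=1}=\frac{\gamma+\sigma}{2\sqrt{1+b}}.
\]
Tracing with $\gamma$ we find $\Hcal[g]=-(2+\tr_\gamma\sigma)/(2\sqrt{1+b})$. Since $H<0$, this equals $H$ by \eqref{bbeta}.

\textbf{(iii)}
Let $\nu=\nabla^g r/\abs{\nabla^g r}_g$. By \eqref{hest} we have $\dv_g\nu=2r^{-1}+O(\eta r^{-2})$, which is positive on all of $M$ when $\epsilon$ is small. If $\Sigma$ encloses $\partial M$, with outward unit normal $N$, and $\Omega$ is the region between the two surfaces, then the divergence theorem in $(M,g)$ yields
\[
  \abs{\Sigma}_g \geq \int_\Sigma g(\nu,N)\,d\mu_g
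  =\abs{\partial M}_g+\int_\Omega \dv_g\nu\,dv_g \geq \abs{\partial M}_g.
\]

\textbf{(iv)}
By \eqref{Vr} and \eqref{azk}, $r^2V[h](\partial_r)=2b+(1-r^{-1})(2\lambda+\dv\beta)$. The divergence integrates to zero over $S^2$, so
\[
  \madm[g]=\frac{1}{8\pi}\int_{S^2}b+\frac{\lambda}{2}.
\]
Finally $\tr_\gamma\sigma=2-\tr\omega+O(\eta^2)$, whence
\[
  b=\left(\frac{1-\frac{1}{4}\tr\omega+O(\eta^2)}{1-\frac{1}{2}\kappa}\right)^2-1
   =\kappa-\frac{1}{2}\tr\omega+O(\eta^2).
\]
As $\lambda=C_0\eta^2$, we conclude that $\madm[g]=L+O(\eta^2)$.
\end{proof}

\section{Proofs of the theorem and the corollary}
\label{proofs}

\subsection*{Proof of Theorem \ref{main}}
Let $\eta<\epsilon$. The metric of Proposition \ref{extprop} is a competitor in \eqref{mout}, so
\begin{equation}
\label{ub}
  \mout[\gamma,H] \leq L+C\eta^2.
\end{equation}

For the opposite bound recall the Hawking mass
\[
  \mH[\gamma,H]:=\sqrt{\frac{\abs{S^2}_\gamma}{16\pi}}\left(1-\frac{1}{16\pi}\int_{S^2}H^2\,d\mu_\gamma\right)
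\]
and the inequality of Huisken and Ilmanen (\cite{HI}; see Appendix \ref{app}):
\begin{equation}
\label{HI}
  \madm[g] \geq \mH\left[\iota^*g,\Hcal[g]\right]
  \quad \mbox{if $g \in \PM$ and $\partial M$ is outer-minimizing in $(M,g)$.}
\end{equation}
Let $g$ be any competitor in \eqref{mout}. Outward variations of $\partial M$ cannot decrease its area, so $H \leq \Hcal[g] \leq 0$ and consequently $\Hcal[g]^2 \leq H^2$. It then follows from \eqref{HI} that
\begin{equation}
\label{lb}
  \mout[\gamma,H] \geq \mH[\gamma,H].
\end{equation}
Since $H^2=4-4\kappa+O(\eta^2)$ and $d\mu_\gamma=\left(1+\frac{1}{2}\tr\omega+O(\eta^2)\right)d\mu_\sigma$,
\begin{equation}
\label{hawk}
  \mH[\gamma,H]
  =\left(\frac{1}{2}+O(\eta)\right)\left(\frac{1}{16\pi}\int_{S^2}(4\kappa-2\tr\omega)+O(\eta^2)\right)
  =L+O(\eta^2).
\end{equation}
Together \eqref{ub}, \eqref{lb}, and \eqref{hawk} give \eqref{mainest}. \qed

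\subsection*{Proof of Corollary \ref{small}}
Parametrize $\partial B_\tau$ by the exponential map and multiply the ambient metric by $\tau^{-2}$. In the rescaled normal coordinates the metric differs from $\delta$ by $O(\tau^2)$ in $C^4$ of the closed unit ball, and by $O(\tau^3)$ if the curvature tensor vanishes at $p$. The rescaled data accordingly have $\eta=O(\tau^2)$ and $\eta=O(\tau^3)$ in the two cases, and by Theorem \ref{main} and \eqref{hawk} their outer and Hawking masses differ by $O(\eta^2)$. Both masses scale like length, so $\mout[B_\tau]-\mH[\partial B_\tau]$ is $O(\tau^5)$ in general and $O(\tau^7)$ in the second case. Both limits can now be read from the expansion (\cite{FST})
\[
  \mH[\partial B_\tau]=\frac{R(p)}{12}\tau^3+\frac{6\Delta R(p)-5R(p)^2}{720}\tau^5+O(\tau^6). \qed
\]

\appendix

\section{The Hawking mass bound for $C^2$ metrics}
\label{app}

Inequality \eqref{HI} is quoted in \cite{W1} for the whole class $\PM$. Because \cite{HI} is written for smooth metrics, we record the precise statement that we take from it and the reduction to that statement.

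For $g \in \PM$ let $A[g]$ be the infimum of the areas of surfaces enclosing $\partial M$, and let $W[g]$ be the integral of $\Hcal[g]^2$ over $\partial M$ with respect to $\iota^*g$. For \emph{smooth} $g \in \PM$ the results of \cite{HI} give
\begin{equation}
\label{hull}
  \madm[g] \geq \sqrt{\frac{A[g]}{16\pi}}\left(1-\frac{W[g]}{16\pi}\right).
\end{equation}
Namely, extend $g$ smoothly over the unit ball in any way. The strictly minimizing hull of the ball is bounded by a connected $C^{1,1}$ surface of area $A[g]$, whose mean curvature is zero off $\partial M$ and agrees almost everywhere with that of $\partial M$ on the contact set (Theorem 1.3 and (1.15) of \cite{HI}). Its Hawking mass is thus at least the right-hand side of \eqref{hull}. The weak inverse mean curvature flow from this surface exists (Theorem 3.1), stays connected (Lemma 4.2), and has nondecreasing Hawking mass (Formula 5.8) with limit at most $\madm[g]$ (Lemma 7.4).

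Now let $g \in \PM$ be arbitrary. By \eqref{decay} and $\Delta_\delta r^{-1}=0$ there are constants $c_1,c_2>0$, depending on $g$, with $\abs{\nabla r^{-1}}_g^2 \geq c_1r^{-4}$ and $\abs{\Delta_g r^{-1}} \leq c_2r^{-4}$ on $M$. For fixed $\Lambda>c_2/c_1$ the function $f=e^{-\Lambda/r}$ therefore satisfies
\[
  \Delta_g f=f\left(\Lambda^2\abs{\nabla r^{-1}}_g^2-\Lambda\,\Delta_g r^{-1}\right)>0.
\]
For $t>0$ put $u_t=1+t(1-f)$. The metric $u_t^4g$ obeys \eqref{decay}, has scalar curvature $u_t^{-5}(u_tR[g]+8t\Delta_g f)>0$, and has mass $\madm[g]+2t\Lambda$. By mollifying with a partition of unity, choose a smooth metric $g_t$ so close to $u_t^4g$ that $R[g_t]>0$ and $\abs{\partial^j(g_t-u_t^4g)} \leq tr^{-3}$ for $j \leq 2$. Then $g_t \in \PM$ and $\madm[g_t]=\madm[g]+2t\Lambda$. As $t \to 0$ we have $g_t \to g$ uniformly on $M$ and in $C^2$ near $\partial M$, so $A[g_t] \to A[g]$ and $W[g_t] \to W[g]$. Hence \eqref{hull} passes from $g_t$ to $g$. When $\partial M$ is outer-minimizing, $A[g]$ is its area and \eqref{hull} is \eqref{HI}.

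\end{document}
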